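# A short proof of Parshin's theorem on the higher Bruhat–Tits tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshin attached a topological tree to PGL(2) over a two-dimensional local field $K$. We show that it consists of copies of one closed interval, indexed by $x\in K$, with the copies $x$ and $y$ glued up to height $v(x-y)$. Its contractibility, projection, apartments and metric can then be read off from explicit formulas. The proof uses no group decomposition, no classification of maximal chains and no property of the classical Bruhat–Tits tree. It works for local fields of every dimension.

## 1. Introduction

### Known results

In [P1], Parshin constructs a simplicial topological space $\Delta$ for PGL(2) over a two-dimensional local field. His main structure theorem is [P1, Theorem 4]. It says that $|\Delta|$ is contractible and one-dimensional, and that it maps continuously to the classical tree of $K$, with trees of the residue field as fibres. His Theorems 5 and 6 describe the apartments and the metric. See [P2] for a survey.

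His proof classifies the fractional ideals and the maximal chains of modules. It then uses the Cartan decomposition to analyse the projection, simplex by simplex. Theorem 4 is finally left to a direct check from this analysis and the theory of the two classical trees. I know of no other proof of it.

Part of the structure has other treatments. The inner vertices of $\Delta$ form the $\Lambda$-tree of Morgan and Shalen [MS], which can also be described by balls in $K$ [XS]. Hébert, Izquierdo and Loisel [HIL, §2] describe the projection and its fibres on lattice classes for any valued field. These descriptions omit Parshin's inner boundary vertices, the edges between them, and the topology that makes $|\Delta|$ connected.

### What is new

The new step is Theorem A below. It gives global coordinates on all of $|\Delta|$, including its boundary vertices and its topology. It follows from two short lemmas on diagonal modules, which replace all the preparation just listed. In these coordinates the contraction is $[x,s]\mapsto[x,\min(s,\tau)]$, the projection collapses parts of the interval, and the fibre isomorphism reduces $x$ to the residue field.

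Sections 2–4 prove Parshin's Theorem 4. Section 5 derives his Theorems 5 and 6. Gluing intervals along an ultrametric is a standard construction of trees [H], and contracting by enlarging balls is familiar from the Berkovich line [B]. I claim no novelty for these two ideas.

One clause of Theorem 4 is false as printed. Part (ii) gives every point other than an inner vertex a neighbourhood homeomorphic to an interval. We show that no boundary vertex has such a neighbourhood, and we give the correct local description there. Everything else in Theorem 4 is proved in full.

Apart from the definitions, we use two standard facts about a quotient map $X\to Y$. Its restriction over an open or closed subset of $Y$ is a quotient map. Its product with the identity of a compact interval is a quotient map (Whitehead; see [E, Theorem 3.3.17]).

## 2. Definitions and statements

### The field and the complex

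Let $K=K_0,K_1,\dots,K_r=k$ be fields, each after the first being the residue field of a discrete valuation on the previous one. Here $r\ge1$, and completeness is not assumed. Local parameters $t_1,\dots,t_r$ give a valuation
$$v:K\to\Gamma\cup\{+\infty\},\qquad \Gamma=\mathbb Z^r\ \text{ordered lexicographically},$$
with $v(t_m)$ the $m$-th basis vector.

Let $R_m$ be the valuation ring of the first $m$ coordinates of $v$. Thus $R_0=K$. Put $\mathcal O=R_1$ and $R=R_r$. Parshin's case is $r=2$, where he writes $t,u,\mathcal O'$ for $t_1,t_2,R$.

Let $V$ be a two-dimensional $K$-vector space and $G=\mathrm{PGL}(V)$. A *vertex* of $\Delta$ is a homothety class $\langle L\rangle$ of $R$-submodules of $V$ isomorphic to $R\oplus R_m$, for some $0\le m\le r$. Equivalently, $L=Re\oplus R_mf$ for some basis $e,f$. The vertex is *inner* if $m=r$, and a *boundary* vertex otherwise.

A finite set of vertices is a *simplex* if the modules in these classes are totally ordered by inclusion. By Zorn's lemma, this is Parshin's condition that they lie in a maximal homothety-invariant chain.

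### The model apartment

Let $A=A_r$ consist of $\Gamma$ and the words $(w,\pm\infty)$ with $w\in\mathbb Z^m$, $0\le m<r$, all ordered lexicographically. Thus
$$A_r=\{-\infty\}\cup(\mathbb Z\times A_{r-1})\cup\{+\infty\},$$
where $A_0$ is a point. Negation reverses the order, and $\Gamma$ acts by addition on the integer letters.

Embed $A$, in order, as a closed subset of a compact interval $E$. To do so, take disjoint closed subintervals $B_n$ $(n\in\mathbb Z)$ in increasing order, tending to the two ends of $E$. Inductively put a copy of $A_{r-1}$ in each $B_n$, with the same ends. For $r=1$ the $B_n$ are points. The ends of $E$ are $\pm\infty$. Induction gives two facts:

* The points of $\Gamma$ are isolated in $A$, and $\Gamma$ is dense in $A$.
* The consecutive pairs of $A$ are the $\Gamma$-translates of $(0,\dots,0,0,+\infty)<(0,\dots,0,1,-\infty)$. Here there are $m$ integer letters, $1\le m\le r$, and the infinite letters are omitted if $m=r$.

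The intervals between consecutive points are the *edges* of $E$. Negation and translations extend to $E$, affinely on edges.

For $w\in\mathbb Z^m$ put $t^w=t_1^{w_1}\cdots t_m^{w_m}$. Define a pair of modules for each $a\in A$:

| $a$ | $(I_a,J_a)$ | Parshin's names for $r=2$ |
|---|---|---|
| $w\in\Gamma$ | $(t^wR,\ R)$ | $x_{i,n}$, where $w=(n,i)$ |
| $(w,-\infty)$ | $(t^wR_m,\ R)$ | $z_n$ if $w=n$; $x_0$ if $w$ is empty |
| $(w,+\infty)$ | $(t^wR,\ R_m)$ | $y_n$ if $w=n$; $x_\infty$ if $w$ is empty |

A basis $e,f$ gives a *chart*
$$a\longmapsto\langle e,f;a\rangle:=\langle I_ae\oplus J_af\rangle .$$
Its image spans the *apartment* $\Sigma(e,f)$. By definition, every vertex lies in an apartment.

Up to a common scalar, $(J_a,I_a)$ is the pair of $-a$, and $(cI_a,J_a)$ is the pair of $a+v(c)$. Hence
$$\langle f,e;a\rangle=\langle e,f;-a\rangle,\qquad \langle ce,f;a\rangle=\langle e,f;a+v(c)\rangle. \tag{1}$$
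The pair up to a common scalar determines $a$. Indeed, the multiplier rings of $I_a$ and $J_a$ give $m$ and the sign, and $R_mI_a=t^wR_mJ_a$ gives $w$. Finally,
$$xJ_a\subset I_a\iff v(x)\ge a. \tag{2}$$
For $x\ne0$, both sides say that the first $m$ coordinates of $v(x)$ are $\ge w$ in the first two rows of the table, and $>w$ in the third. Taking $x=1$ shows that $J_a\subset I_a$ if and only if $a\le0$. By symmetry, $I_a\subset J_a$ if and only if $a\ge0$.

### The topology

The vertex set $\Delta_0$ has the finest topology making all charts continuous. The space $\Delta_j\subset\Delta_0^{j+1}$ consists of the tuples that span a simplex, repetitions allowed. The realization $|\Delta|$ is the set of formal convex combinations supported on simplices. It has the quotient topology from $\bigsqcup_j\Delta_j\times\sigma^j$, where $\sigma^j$ is the standard simplex.

This makes [P1, Definition 6] precise. Parshin prescribes the limits $(0,-i)\to(0,-\infty)$ and $(-n,+\infty)\to-\infty$ in every chart, together with their combinations. We read these as including every sequence in a chart whose first letter tends to $-\infty$. That reading is required by his Picture 2 and Theorem 5(iv), where an apartment is a closed interval. We check below that our topology creates no further convergent sequences.

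### The theorems

Fix any basis $e,f$. For $x\in K$ put
$$f_x=f+xe,\qquad [x,a]=\langle e,f_x;a\rangle,\qquad \ell_x=\Sigma(e,f_x).$$
We call the apartments $\ell_x$ *lines*. Throughout, $K$ has the discrete topology.

**Theorem A.** *The map $(x,a)\mapsto[x,a]$ extends, affinely on edges, to a quotient map $K\times E\to|\Delta|$, and*
$$[x,s]=[y,s']\iff s=s'\le v(x-y). \tag{3}$$
*The simplices of $\Delta$ are the images of the vertices and edges of the copies of $E$.*

Let $\Delta'$ be the complex of $V$ for the one-dimensional local field $K/K_1$. Parshin's projection $\pi:\Delta\to\Delta'$ sends $\langle L\rangle$ to $\langle L\otimes_R\mathcal O\rangle=\langle\mathcal OL\rangle$.

**Theorem B** (Parshin's Theorem 4 when $r=2$). *$\Delta$ is a simplicial topological space, and the following hold.*

1. *$|\Delta|$ is a connected, contractible Hausdorff space. Its vertices and open edges form a cell decomposition. Its cellular dimension and its small inductive dimension are both $1$.*
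2. *An interior point of an edge has a neighbourhood homeomorphic to an interval. An inner vertex has a neighbourhood that is a bouquet of $|k|+1$ intervals. At a boundary vertex, any two apartments through it agree near it, but no neighbourhood in $|\Delta|$ is an interval.*
3. *$G$ acts on $|\Delta|$ by homeomorphisms.*
4. *$\pi$ is simplicial and $|\pi|$ is continuous.*
5. *Let $r\ge2$ and let $\langle\Lambda\rangle$ be an inner vertex of $\Delta'$. Then $\pi^{-1}\langle\Lambda\rangle$ is canonically isomorphic, as a simplicial topological space, to the complex of $\Lambda/t_1\Lambda$ over $K_1/\cdots/k$.*

In [P1], the field $\bar K/k$ in part 5 is misprinted as $K/\bar K$.

## 3. Proof of Theorem A

**Lemma 1.** *Relation (3) holds for $s,s'\in A$. Moreover, if $x\ne y$ and $\gamma=v(x-y)$, then*
$$\langle f_y,f_x;a\rangle=\begin{cases}[x,\gamma+a],&a\ge0,\\ [y,\gamma-a],&a\le0.\end{cases} \tag{4}$$

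*Proof.* Let $L=I_ae\oplus J_af_x$ and $M=I_be\oplus J_bf_y$. Suppose $L=cM$. Intersecting with $Ke$ and projecting to $V/Ke$ gives $(I_a,J_a)=(cI_b,cJ_b)$. Hence $a=b$ and $cM=M$. For $a=b$, the equality $L=M$ means $(x-y)J_a\subset I_a$. Now (2) gives (3).

If $a\ge0$, then $I_a\subset J_a$, so
$$I_af_y\oplus J_af_x=I_a(f_y-f_x)\oplus J_af_x=I_a(y-x)e\oplus J_af_x .$$
By (1), its class is $[x,\gamma+a]$. For $a\le0$, exchange $x$ and $y$. ∎

Up to order and scaling, every basis is $(e,f_x)$ or $(f_y,f_x)$. So every apartment is either a line or, by (4), the union of the upper parts of two lines. In particular, every vertex has the form $[x,a]$.

**Lemma 2.** *For any basis and any $a<b$, the vertices $\langle e,f;a\rangle$ and $\langle e,f;b\rangle$ are adjacent if and only if $a,b$ are consecutive.*

*Proof.* Suppose they are consecutive. After rescaling $e$, the vertices are represented by
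$$L=Re\oplus R_mf,\qquad M=t_mR_me\oplus Rf .$$
Note that $t_mR_m\subset R\subset R_m$. If $c\in R_m$, then $cM\subset L$. Otherwise $c^{-1}\in t_mR_m$, and $c^{-1}L\subset M$. The multiples of a single module are totally ordered because $R$ is a valuation ring. So the two vertices are adjacent.

Suppose they are not consecutive. By density, an element of $\Gamma$ lies strictly between them. After rescaling $e$, we have $a<0<b$. Choose $\alpha\in I_a\setminus J_a$ and $\beta\in J_b\setminus I_b$. Then $\alpha^{-1}(I_ae\oplus J_af)$ contains $e$ but not $f$, while $\beta^{-1}(I_be\oplus J_bf)$ contains $f$ but not $e$. These modules are incomparable. ∎

*Proof of Theorem A.* Take two vertices $[x,a]$ and $[y,b]$. If $\min(a,b)\le v(x-y)$, both lie on $\ell_x$ or both lie on $\ell_y$. Otherwise (4) places them in one chart, strictly on opposite sides of $0$, and they are not adjacent.

By Lemma 2, the edges are therefore exactly the pairs $\{[x,a],[x,b]\}$ with $a,b$ consecutive. There are no triangles, since three elements of $A$ cannot be pairwise consecutive. Thus $K\times E\to|\Delta|$ is defined and surjective. Relation (3) extends to the interiors of edges because $v(x-y)\in A$.

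It remains to identify the topology. By (1) and (4), every chart is pasted from at most two closed pieces of the charts $a\mapsto[x,a]$. So $K\times A\to\Delta_0$ is a quotient map. Each gluing set $\{a\in A:a\le v(x-y)\}$ is open, because the points of $\Gamma$ are isolated. Hence each map $a\mapsto[x,a]$ is an open embedding of $A$ in $\Delta_0$.

Let $A^{(j)}\subset A^{j+1}$ be the set of tuples supported on one point or on a consecutive pair. Since every simplex lies on a line, $\Delta_j$ is covered by open copies of $A^{(j)}$, one for each $x$. A subset of $|\Delta|$ is therefore open exactly when its preimages under all the composites
$$A^{(j)}\times\sigma^j\longrightarrow E\xrightarrow{\ s\mapsto[x,s]\ }|\Delta|$$
are open. The first arrow takes convex combinations and is continuous. The space $A^{(1)}$ is compact, since having a point of $A$ strictly between $a$ and $b$ is an open condition on $(a,b)$. So for $j=1$ the first arrow is a surjection from a compact space onto a Hausdorff space, and hence a quotient map. Thus a set is open exactly when its preimage in each copy of $E$ is open. ∎

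The open embeddings also complete the comparison with Parshin's definition. A convergent sequence of vertices eventually lies in one chart and converges there. The vertices of each fixed type $m$ form a discrete set, since this is true in $A$.

## 4. Proof of Theorem B

Faces and degeneracies delete or repeat coordinates, so they are continuous.

**Parts 1 and 2.** Put
$$H([x,s],\tau)=[x,\min(s,\tau)],\qquad \tau\in E .$$
This is well defined by (3). It is continuous because $K\times E\times E\to|\Delta|\times E$ is a quotient map. It is the identity for $\tau=+\infty$ and constant for $\tau=-\infty$. So $|\Delta|$ is contractible, and hence connected.

For $y\in K$, the function $[x,s]\mapsto\min(s,v(x-y))$ is well defined by the ultrametric inequality, and it is continuous. By (3), two distinct points $[x,s]$ and $[y,s']$ with $s\le s'$ are separated by the function attached to $y$. So $|\Delta|$ is Hausdorff. Closed edges and apartments are therefore embedded closed intervals, and Theorem A gives the cell decomposition.

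Next we describe a neighbourhood basis. Let $U$ be an open set containing $[x,s]$. Choose an interval $N\ni s$, open in $E$, with $[x,N]\subset U$. On each edge that leaves $\ell_x$ at a point of $[x,N]$, choose a short half-open initial segment contained in $U$. Call these segments *teeth*, and their union with $[x,N]$ a *comb*.

Any other line $\ell_y$ follows $\ell_x$ up to the inner vertex of height $v(x-y)$ and then leaves by one edge. So the comb meets each line in an open interval, possibly empty, and is open. Adding the ends of $[x,N]$ and the tips of the teeth gives a closed set. Each line contains at most three of these added points, so they form a discrete set. Thus the combs form a basis with discrete boundaries. Since $|\Delta|$ contains an interval, its small inductive dimension is $1$.

There are three kinds of point.

* If $s\notin A$, a small comb is an interval.
* If $s=\gamma\in\Gamma$, a small comb is a bouquet. One edge goes down from $[x,\gamma]$. By (3), the edges going up are indexed by $(x+t^\gamma R)/t_rt^\gamma R$, which has $|k|$ elements.
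* Let $s\in A\setminus\Gamma$. Lines separate, and the two pieces in (4) meet, only at heights in $\Gamma$. So any two apartments through $[x,s]$ agree near it. But $\Gamma$ is dense in $A$, so every comb about $[x,s]$ has a tooth. Every neighbourhood thus contains a tripod and cannot be an interval.

The last obstruction does not depend on our reading of Parshin's definition. It arises as soon as inner vertices converge to the boundary vertex.

**Part 3.** The group $G$ permutes the charts and preserves inclusions of modules. It therefore preserves the simplices and the topologies.

**Part 4.** By the table, $(\mathcal OI_a,\mathcal OJ_a)$ is the pair attached to the first letter $a_1$ of $a$. Hence
$$\pi[x,a]=[x,a_1].$$
Let $E'$ be the model interval of $\Delta'$. The map $a\mapsto a_1$ extends to the continuous map $\kappa:E\to E'$ that collapses each $B_n$ to $n$ and sends the remaining edges affinely onto edges. So $\pi$ is simplicial, and $|\pi|$ is induced by $\mathrm{id}\times\kappa$. It is continuous by Theorem A.

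**Part 5.** Take $e,f$ to be an $\mathcal O$-basis of $\Lambda$, so that $\langle\Lambda\rangle=[0,0]$. The fibre is closed, and its preimage in $K\times E$ is $\mathcal O\times B_0$. The block $B_0$ is the model interval for $A_{r-1}$.

Write bars for reduction to $K_1$, and $\bar v$ for the valuation of $K_1$. For $x,y\in\mathcal O$ and $b\in A_{r-1}$,
$$(0,b)\le v(x-y)\iff b\le\bar v(\bar x-\bar y).$$
Indeed, both sides hold if $\bar x=\bar y$, and otherwise $v(x-y)=(0,\bar v(\bar x-\bar y))$.

By Theorem A, the fibre and the realization of the complex of $\Lambda/t_1\Lambda$ are thus the same quotient of $\mathcal O\times B_0$, with the same edges. Their vertex spaces are likewise the same quotient of $\mathcal O\times A_{r-1}$. So
$$[x,(0,b)]\longmapsto[\bar x,b]$$
is an isomorphism of simplicial topological spaces. By the table, it sends $\langle L\rangle$, normalized by $\mathcal OL=\Lambda$, to $\langle L/t_1\Lambda\rangle$. It is therefore independent of the basis and equivariant for the stabilizer of $\langle\Lambda\rangle$. ∎

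## 5. Apartments and the metric

The same coordinates give Parshin's Theorems 5 and 6. We have already seen that apartments are closed intervals.

**(a) Any two simplices lie in an apartment.** Let $[x,s]$ and $[y,s']$ be their midpoints. If $\min(s,s')\le v(x-y)$, use $\ell_x$ or $\ell_y$. Otherwise use $\Sigma(f_y,f_x)$.

**(b) Any apartment is carried to any other by an element of $G$ fixing their intersection pointwise.** Choose the basis so that the target is $\ell_0$. The line $\ell_x$ meets it in $\{[x,s]:s\le v(x)\}$, and the map $e\mapsto e$, $f_x\mapsto f$ works. This settles every pair of apartments whose bases share a vector up to scaling.

Now consider $\Sigma(f_y,f_x)$, with $v(y)\le v(x)$. A point $[y,s]$ of $\ell_0$ has $s\le v(y)\le v(x)$, so it equals $[x,s]$. The intersection is therefore
$$\{[x,s]:v(x-y)\le s\le v(x)\}\subset\ell_x.$$
Compose the maps $\Sigma(f_y,f_x)\to\ell_x\to\ell_0$ from the first case.

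In both cases the intersection is an interval or empty. So the path between two vertices does not depend on the apartment containing them.

**(c) Each apartment of $\Delta'$ is the image of exactly one apartment of $\Delta$.** By (1), $\Sigma(e,f)$ depends only on $\{Ke,Kf\}$. Its two ends $\langle Ke\oplus Rf\rangle$ and $\langle Re\oplus Kf\rangle$ recover this pair. The same holds in $\Delta'$, and $\pi$ maps the apartment of a basis onto the apartment of that basis.

**(d) The Weyl group acts by translations and reflections.** By (1), the monomial matrices of $\mathrm{SL}(V)$ act on $\Sigma(e,f)$ by
$$\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}:a\mapsto a+2v(c),\qquad
\begin{pmatrix}0&c\\-c^{-1}&0\end{pmatrix}:a\mapsto 2v(c)-a .$$
The subgroup $T$ of diagonal matrices with $c\in R^\times$ acts trivially. So the action factors through the Weyl group, which is the quotient by $T$. It is compatible with $\pi$, which takes first letters.

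An element of $T$ sends $[x,a]$ to $[c^2x,a]$. It fixes this vertex exactly when $a\le v(x)+v(c^2-1)$. If $|k|>3$, some unit $c$ has $v(c^2-1)=0$, so the fixed set of $T$ is exactly $\Sigma(e,f)$. This hypothesis is omitted in [P1, Theorem 5(v)], but it is necessary. If $|k|\le3$, then $T$ also fixes $[1,v(t_r)]\notin\Sigma(e,f)$.

**(e) The metric.** For inner vertices $P=[x,a]$ and $Q=[y,b]$, put
$$\mu(P,Q)=\min(a,b,v(x-y)),\qquad d(P,Q)=a+b-2\mu(P,Q)\in\Gamma .$$
These are well defined by (3). By (1) and (4), the vertices with parameters $a,b\in\Gamma$ in any chart are at distance $|a-b|$. So $d$ is Parshin's distance [P1, Definition 8].

With (a), this shows that $d$ is symmetric, positive on distinct vertices, $G$-invariant and additive along paths. It also shows that the first coordinate of $d(P,Q)$ is $d(\pi P,\pi Q)$.

For a third inner vertex $S=[z,c]$, the smaller of $\mu(P,S)$ and $\mu(S,Q)$ is at most $\mu(P,Q)$, and the larger is at most $c$. Hence
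$$\mu(P,S)+\mu(S,Q)\le\mu(P,Q)+c,$$
which is the triangle inequality.

The map $[x,s]\mapsto[0,s]$ is a continuous simplicial retraction onto $\ell_0$, which may be any apartment. It does not increase distances, since $|a-b|\le d(P,Q)$.

Finally, by (a) and (1), every pair at distance $\delta$ has the form $P=\langle e,f;0\rangle$, $Q=\langle e,f;\delta\rangle$ in some basis. So $G$ is transitive on such pairs. If $r=2$ and $\delta=(n,i)$, then $\mathrm{diag}(t_1^n,1)P=\langle e,f;(n,0)\rangle$ lies in the fibre of $Q$, at signed distance $i$ from it. This is [P1, Theorem 6(iv)], with the basis and the sign made explicit.
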